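# A SHORT PROOF OF THE LIMIT THEOREM FOR SOBOLEV TESTS OF GOODNESS OF FIT

Claude

*Autonomous unpublished manuscript*

The asymptotic normality of Jupp's weighted Sobolev sums is deduced from an exact identity and the multivariate central limit theorem. Consistency of the tests is obtained from a single eigenspace. A missing centring term is supplied, and the conditions for consistency are made exact. Examples on the circle show that these amendments are needed.

**1. Introduction.** Giné's [6] tests of uniformity on a compact Riemannian manifold measure the length of a sample mean in a Hilbert space. Jupp [7] turned them into tests of goodness of fit by dividing the contribution of each observation by the fitted density. His main result, Theorem 1 of [7], is a Gaussian limit for the weighted sum, from which he derives the null distribution and a criterion for consistency. The proof expands the estimator and the weights with remainders of order $n^{-1/2}$, and then appeals to a central limit theorem for triangular arrays in Hilbert space. A theorem of that kind [9] requires convergence of the covariances, convergence of their traces and a Lindeberg condition. Later work on related statistics uses this machinery [3] or a general criterion for convergence of random functionals [4, 8]. No other proof of Jupp's theorem appears to have been published.

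The proof given here is shorter and assumes no infinite-dimensional limit theorem. It rests on three observations.

(i) The error of estimation can be eliminated exactly. Thus there are no Taylor remainders and no second derivatives.

(ii) The estimator is symmetric in the observations. Thus the coefficients in the resulting identity converge by dominated convergence applied to one observation.

(iii) The empirical process is a contraction in mean square. This one bound removes both the triangular array and the infinite dimension.

Consistency needs only the law of large numbers in one eigenspace. The individual devices are classical. Mean value arguments for estimating equations are in Section 7.2.2 of [11]. Passage to the limit through finite-dimensional projections is the usual route to the Hilbert space central limit theorem; see Theorem 3.2 of [1] and its use in [4]. The characterization of a measure by its integrals against eigenfunctions follows [6].

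The statements in [7] cannot be proved exactly as printed. Under an alternative, the summands in its Theorem 1 need not have mean zero. Theorem 1 below supplies the centring and has the same covariance. It yields the printed conclusion in precisely the cases in which that conclusion is true, and these include the null hypothesis. The two "only if" assertions in Theorem 3 of [7] also need qualification, and are replaced by necessary and sufficient conditions. Section 2 sets out the statistics and the regularity assumptions, Section 3 contains the proofs, and Section 4 gives counterexamples to the unamended statements.

**2. Weighted Sobolev statistics.** Let $M$ be a compact connected Riemannian manifold with uniform probability measure $\mu$, and put $H=L^2(M,\mu)$. Write $E_k$ for the eigenspace of the $k$th positive eigenvalue of the Laplacian, $d(k)$ for its dimension and $e_{k,1},\dots,e_{k,d(k)}$ for an orthonormal basis. The $E_k$ are mutually orthogonal, consist of smooth functions with mean zero and, together with the constants, span a dense subspace of $C(M)$. Define $H$-valued functions on $M$ by

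$$
\mathbf t_k(x)=\sum_{j=1}^{d(k)}e_{k,j}(x)e_{k,j},\qquad
\mathbf t=\sum_{k\ge1}a_k\mathbf t_k,\qquad
\mathbf t_{(n)}=\sum_{k\ge1}a_{n,k}\mathbf t_k .
$$

Throughout, the real coefficients satisfy the conditions of [7], namely

$$
(2.1)\qquad \sum_k a_k^2d(k)<\infty,\qquad \sum_k a_{n,k}^2d(k)<\infty,\qquad \sum_k(a_{n,k}-a_k)^2d(k)\to0 .
$$

The observations $x_1,\dots,x_n$ are independent with distribution $\nu$. For a function $g$ on $M$, put

$$
Pg=\int g\,d\nu,\qquad P_ng=\frac1n\sum_{i=1}^ng(x_i),\qquad G_ng=\sqrt n\,(P_ng-Pg).
$$

The model $\mathcal F$ consists of positive densities $f(\cdot;\theta)$ with respect to $\mu$, where $\theta$ ranges over a $p$-dimensional manifold. The estimating function $\psi$ takes values in $\mathbb R^p$ and satisfies $E_\theta[\psi(x;\theta)]=0$. The estimate $\hat\theta$ solves $P_n\psi(\cdot;\theta)=0$, and $\theta_\nu$ solves $P\psi(\cdot;\theta)=0$. As in [7], roots are assumed to be unique. With $w=1/f$, the test rejects $\mathcal F$ for large values of

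$$
(2.2)\qquad T_{\mathrm w}=n\bigl\|P_n\{w(\cdot;\hat\theta)\mathbf t_{(n)}\}\bigr\|^2
=n\sum_k a_{n,k}^2\bigl\|P_n\{w(\cdot;\hat\theta)\mathbf t_k\}\bigr\|^2 .
$$

A dot will denote the derivative with respect to $\theta$ in a chart around $\theta_\nu$. Functions written without $\theta$ are evaluated at $\theta_\nu$. The regularity assumptions, which are left unspecified in [7], are taken to be the following.

(R1) On a closed ball $B$ centred at $\theta_\nu$, the functions $f(x;\cdot)$ and $\psi(x;\cdot)$ are continuously differentiable. The matrix $K=-P\dot\psi$ is invertible, and $\hat\theta\to\theta_\nu$ in probability.

(R2) For $\theta\in B$, both $w(x;\theta)$ and $|\dot w(x;\theta)|$ are bounded by a function $m(x)$ with $Pm^2<\infty$, and $|\dot\psi(x;\theta)|$ is bounded by a $\nu$-integrable function. Also $P|\psi|^2<\infty$.

(R3) There is a constant $C$ such that $P(m^2\|\mathbf t_k\|^2)\le Cd(k)$ for all $k$.

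By orthogonality of the $E_k$, (2.1) and (R3) give

$$
(2.3)\qquad P(m^2\|\mathbf t\|^2)<\infty,\qquad P(m^2\|\mathbf t_{(n)}-\mathbf t\|^2)\to0 .
$$

REMARK 1. If $f$, $\psi$ and their first derivatives in $\theta$ are jointly continuous, then (R2) holds with $m$ constant. Convergence of $\hat\theta$ follows from the other assumptions, essentially as in [5]. Indeed, fix a small $\varepsilon>0$. By (R2) and the law of large numbers, with probability tending to 1 the map $\theta\mapsto\theta+K^{-1}P_n\psi(\cdot;\theta)$ has derivative of norm at most $1/2$ on the $\varepsilon$-ball about $\theta_\nu$ and moves the centre by at most $\varepsilon/2$. It then has a fixed point in that ball, which must be $\hat\theta$.

REMARK 2. The function $\|\mathbf t_k\|^2$ is invariant under isometries and has $\mu$-integral $d(k)$. Hence (R3) is automatic for every $\nu$ on a homogeneous manifold, such as a sphere, a projective space or $SO(3)$. On any $M$, it is automatic when $m$ and the density of $\nu$ are bounded.

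In the remaining cases it cannot simply be dropped. Suppose that $w$ is continuous, $m$ is constant and (R3) fails. Choose distinct $k_j$ with $P\|\mathbf t_{k_j}\|^2\ge2^jd(k_j)$, put $a_{k_j}^2=2^{-j}/d(k_j)$, and let the other $a_k$ vanish. Then $\sum a_k^2d(k)<\infty$ but $P\|w\mathbf t\|^2=\infty$, so the limiting Gaussian law of [7] does not exist.

The proof of Theorem 1 uses (R3) only through (2.3). It therefore also covers arbitrary $M$ and $\nu$ when $\mathbf t$ is continuous, as supposed in [7], and $\mathbf t_{(n)}\to\mathbf t$ uniformly.

**3. Large-sample properties.**

3.1. *A variance bound.* Let $g$ be a function on $M$ with values in a separable Hilbert space and with $P\|g\|^2<\infty$. Independent centred summands are orthogonal, so

$$
(3.1)\qquad E\|G_ng\|^2=P\|g-Pg\|^2\le P\|g\|^2 .
$$

In particular, $P_ng\to Pg$ in probability. The covariance operator $\operatorname{var}_\nu g$ has finite trace. If its eigenvalues are $\lambda_j$, with orthonormal eigenvectors $\phi_j$, then $N(0,\operatorname{var}_\nu g)$ denotes the law of $\sum\lambda_j^{1/2}\xi_j\phi_j$, where the $\xi_j$ are independent standard normal variables.

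LEMMA. *If $P\|g\|^2<\infty$ and $P\|g_n-g\|^2\to0$, then $G_ng_n\xrightarrow{d}N(0,\operatorname{var}_\nu g)$.*

PROOF. Let $Z\sim N(0,\operatorname{var}_\nu g)$, and let $\Pi_r$ be the projection onto the first $r$ vectors of an orthonormal basis. For any bounded 1-Lipschitz function $\varphi$, (3.1) gives

$$
|E\varphi(G_ng_n)-E\varphi(Z)|\le(P\|g_n-\Pi_rg\|^2)^{1/2}+|E\varphi(G_n\Pi_rg)-E\varphi(\Pi_rZ)|+E\|\Pi_rZ-Z\| .
$$

As $n\to\infty$, the first term tends to $(P\|g-\Pi_rg\|^2)^{1/2}$ and the second tends to 0 by the multivariate central limit theorem. Now let $r\to\infty$. $\square$

3.2. *Asymptotic distribution.* Put

$$
c=Pw,\qquad \tau=P(w\mathbf t),\qquad \tau_n=P(w\mathbf t_{(n)}).
$$

Let $l=\log f$, so that $\dot w=-w\dot l$. For $b\in H$, define a linear map $V_b:\mathbb R^p\to H$ and a covariance operator $\Sigma_b$ by

$$
V_b=P\{w(\mathbf t-b)\dot l\},\qquad
\Sigma_b=\operatorname{var}_\nu\{w(\mathbf t-b)-V_bK^{-1}\psi\}.
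$$

Then $V_\tau$ and $\Sigma_\tau$ are the $\boldsymbol v$ and $\boldsymbol\Sigma$ of Theorem 1 of [7].

THEOREM 1 (Gaussian limit). *Assume* (R1)–(R3). *For every $b\in H$,*

$$
(3.2)\qquad S_n(b)=\frac1{\sqrt n}\sum_{i=1}^n\frac{\mathbf t_{(n)}(x_i)-b}{f(x_i;\hat\theta)}-\sqrt n\,(\tau_n-cb)\xrightarrow{d}N(0,\Sigma_b).
$$

*In particular, the conclusion stated in* [7],

$$
(3.3)\qquad \frac1{\sqrt n}\sum_{i=1}^n\frac{\mathbf t_{(n)}(x_i)-\tau}{f(x_i;\hat\theta)}\xrightarrow{d}N(0,\Sigma_\tau),
$$

*holds if and only if $\sqrt n\,(\tau_n-c\tau)\to0$.*

PROOF. Write $u_n=\mathbf t_{(n)}-b$, $u=\mathbf t-b$ and $V=V_b=-P(u\dot w)$. Put $\delta=\hat\theta-\theta_\nu$ if $\hat\theta$ exists and lies in $B$, and $\delta=0$ otherwise. Average the derivatives along the segment from $\theta_\nu$ to $\theta_\nu+\delta$:

$$
\bar w_n=\int_0^1\dot w(\cdot;\theta_\nu+s\delta)\,ds,\qquad
V_n=-P_n(u_n\bar w_n),\qquad
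K_n=-P_n\int_0^1\dot\psi(\cdot;\theta_\nu+s\delta)\,ds .
$$

Since $\delta$ is symmetric in the observations, the $n$ summands of $V_n+P_n(u\dot w)$ have the same distribution. Hence

$$
E\|V_n+P_n(u\dot w)\|\le P(m\|u_n-u\|)+E\bigl[\|u(x_1)\|\,|\bar w_n(x_1)-\dot w(x_1)|\bigr].
$$

The first term tends to 0 by (2.3). The integrand in the second tends to 0 in probability by (R1), and is dominated by the integrable variable $2m(x_1)\|u(x_1)\|$. As $P_n(u\dot w)\to-V$ by (3.1), it follows that $V_n\to V$ in probability. The same argument, with $\psi$ in place of $w$, with $u_n=u=1$ and with the ordinary law of large numbers, gives $K_n\to K$ in probability.

Thus, with probability tending to 1, $\hat\theta\in B$ and $K_n$ is invertible. On this event the fundamental theorem of calculus gives

$$
0=P_n\psi-K_n\delta,\qquad P_n\{w(\cdot;\hat\theta)u_n\}=P_n(wu_n)-V_n\delta .
$$

Eliminate $\delta$, and use $P\psi=0$ and $P(wu_n)=\tau_n-cb$. The result is the identity

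$$
(3.4)\qquad S_n(b)=G_n(wu_n-VK^{-1}\psi)+(VK^{-1}-V_nK_n^{-1})\,G_n\psi .
$$

The first term converges to $N(0,\Sigma_b)$ by the Lemma, since $P\|wu_n-wu\|^2\to0$ by (2.3). The second tends to 0 in probability, since $G_n\psi$ is bounded in mean square. This proves (3.2).

The left-hand side of (3.3) is $S_n(\tau)+h_n$, where $h_n=\sqrt n(\tau_n-c\tau)$, so $h_n\to0$ is sufficient for (3.3). Conversely, if (3.3) holds, then $S_n(\tau)$ and $S_n(\tau)+h_n$ are both tight, so $(h_n)$ is relatively compact. Translation by any of its limit points preserves $N(0,\Sigma_\tau)$, so every limit point is 0. $\square$

The proof also applies to any symmetric estimator with $\sqrt n(\hat\theta-\theta_\nu)=K^{-1}G_n\psi+o_P(1)$. In that case no smoothness of $\psi$ is needed.

THEOREM 2 (Null limit). *Assume* (R1)–(R3), *and let $\nu$ have a density in $\mathcal F$. Then $\tau_n=\tau=0$,* (3.3) *holds, and $T_{\mathrm w}\xrightarrow{d}\|Z\|^2$, where $Z\sim N(0,\Sigma_0)$. Moreover, $V_0=\int\mathbf t\,\dot l\,d\mu$.*

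PROOF. Here $\theta_\nu$ is the true parameter, so $w\,d\nu=d\mu$. This gives the formula for $V_0$, and also $\tau_n=\tau=0$, since each $\mathbf t_k$ has $\mu$-mean zero. Then $T_{\mathrm w}=\|S_n(0)\|^2$, and Theorem 1 applies. $\square$

3.3. *Consistency.* The test is called consistent against $\nu$ if $T_{\mathrm w}\to\infty$ in probability. Its power then tends to 1 for any critical values which are bounded in probability. An alternative is a distribution outside $\mathcal F$ which satisfies (R1) and (R2).

Put $\gamma_k=P(w\mathbf t_k)\in E_k$, so that $\tau=\sum a_k\gamma_k$ and $\tau_n=\sum a_{n,k}\gamma_k$. When (R3) is not assumed, $T_{\mathrm w}$ means the series in (2.2), and $\tau\ne0$ means that some $a_k\gamma_k\ne0$. Let $\mathcal N$ be the linear span of those $E_k$ for which $a_k=0$. The condition

$$
(3.5)\qquad a_{n,k}=0\quad\text{whenever }a_k=0
$$

holds, for example, if $\mathbf t_{(n)}=\mathbf t$ or if no $a_k$ vanishes.

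THEOREM 3 (Criteria for consistency).

(i) *The test is consistent against every alternative with $\tau\ne0$. If no $a_k$ vanishes, then every alternative has $\tau\ne0$.*

(ii) *Under* (R1)–(R3), *the test is consistent against $\nu$ if and only if $n\|\tau_n\|^2\to\infty$. If* (3.5) *holds, this is equivalent to $\tau\ne0$.*

(iii) *Suppose that* (3.5) *holds and that the members of $\mathcal F$ satisfy* (R1)–(R3). *Then the test is consistent against all alternatives if and only if, for every $\theta$, the map*

$$
(3.6)\qquad \mathcal N\to\mathbb R^p,\qquad g\mapsto E_\theta[\psi(x;\theta)g(x)]
$$

*is injective. In particular, it is not consistent against all alternatives if $\dim\mathcal N>p$.*

PROOF. (i) Choose $k$ with $a_k\gamma_k\ne0$. When $\hat\theta\in B$,

$$
\bigl\|P_n\{(w(\cdot;\hat\theta)-w)\mathbf t_k\}\bigr\|\le|\hat\theta-\theta_\nu|\,(P_nm)\sup_x\|\mathbf t_k(x)\|,
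$$

and the right-hand side tends to 0 in probability. By the law of large numbers, the $k$th term of the series for $T_{\mathrm w}/n$ in (2.2) therefore tends to $a_k^2\|\gamma_k\|^2>0$. Hence $T_{\mathrm w}\to\infty$.

Now suppose that $\tau=0$ and that $\mathcal N$ is finite-dimensional. Put $g=\sum_{k:a_k=0}\gamma_k\in\mathcal N$. The measures $w\,d\nu$ and $(c+g)\,d\mu$ give the same integral to every eigenfunction, including the constants, and so are equal. Thus

$$
(3.7)\qquad d\nu=(c+g)f(\cdot;\theta_\nu)\,d\mu .
$$

If no $a_k$ vanishes, then $g=0$. This forces $c=1$, so $\nu$ belongs to $\mathcal F$.

(ii) We have $|T_{\mathrm w}^{1/2}-\sqrt n\|\tau_n\||\le\|S_n(0)\|$, which is bounded in probability by Theorem 1. This gives the first assertion. If $\tau\ne0$, then $n\|\tau_n\|^2\to\infty$ because $\tau_n\to\tau$. If $\tau=0$, then (3.5) gives $\tau_n=0$.

(iii) Let the maps (3.6) be injective, so that $\dim\mathcal N\le p$. If $\tau=0$, then (3.7) holds and $0=P\psi=E_{\theta_\nu}[\psi g]$. Hence $g=0$ and $\nu$ belongs to $\mathcal F$. So (i) applies to every alternative.

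Conversely, let $g\ne0$ lie in the kernel of (3.6) for some $\theta$. For small $\varepsilon>0$, let $\nu$ have density proportional to $(1+\varepsilon g)f(\cdot;\theta)$. Then $\theta_\nu=\theta$. Since $g$ is not constant, $\nu$ lies outside $\mathcal F$. The ratio of its density to $f(\cdot;\theta)$ tends to 1 uniformly as $\varepsilon\to0$, so (R1)–(R3) hold for small $\varepsilon$, in view of Remark 1. Finally, $w\,d\nu$ is proportional to $(1+\varepsilon g)\,d\mu$, so $\gamma_k=0$ whenever $a_k\ne0$. Thus $\tau=0$, and by (ii) the test is not consistent against $\nu$. $\square$

When $\tau_n=0$ for all $n$, the failure in (ii) occurs at every positive critical value $q$. Indeed, $T_{\mathrm w}\xrightarrow{d}\sum\lambda_j\xi_j^2$, where the $\lambda_j$ are the eigenvalues of $\Sigma_0$. A sufficiently remote tail of this series is below $q/2$ with positive probability, by Markov's inequality, and so, independently, is the finite sum preceding it.

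**4. Examples.**

4.1. *The circle.* Consider the cardioid model and its moment estimator,

$$
f(x;\theta)=1+\theta_1\cos x+\theta_2\sin x,\quad|\theta|<1,\qquad \psi(x;\theta)=2(\cos x,\sin x)'-\theta .
$$

Here $E_k$ is spanned by $\cos kx$ and $\sin kx$, and $K$ is the identity. Conditions (R1)–(R3) hold for every $\nu$ with $|2E_\nu(\cos x,\sin x)|<1$.

(a) *The centring in* (3.2) *is needed.* Take $\mathbf t_{(n)}=\mathbf t$ with no $a_k$ zero, and let $\nu$ have density $1+\frac12\cos x+\frac14\cos2x$. Then $\theta_\nu=(\frac12,0)'$ and

$$
c=1+\frac14\int\frac{\cos2x}{1+\frac12\cos x}\,d\mu=1+\frac{(2-\sqrt3)^2}{2\sqrt3}>1 .
$$

By Theorem 3(i), $\tau\ne0$. So $\tau_n-c\tau=(1-c)\tau\ne0$, and the left-hand side of (3.3) diverges at rate $\sqrt n$.

(b) *Consistency does not imply $\tau\ne0$.* Let $\nu$ have density $1+\frac12\cos2x$, so that $\theta_\nu=0$, $\gamma_2=\frac12\cos2x$ and all other $\gamma_k$ vanish. Take $a_2=0$, $a_{n,2}=n^{-1/4}$ and $a_{n,k}=a_k$ otherwise. Then (2.1) holds and $\tau=0$. However, $n\|\tau_n\|^2=\sqrt n/8$, so the test is consistent against $\nu$.

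(c) *Consistency against all alternatives does not imply that all $a_k$ are nonzero.* Take $\mathbf t_{(n)}=\mathbf t$, with $a_1=0$ and $a_k\ne0$ for $k\ge2$. Then $\mathcal N=E_1$, and the matrix of (3.6) is twice the covariance matrix of $(\cos x,\sin x)'$, which is nonsingular. So Theorem 3(iii) applies. The first harmonic can be omitted because the estimating equation already determines it. A related effect appears in [2], where estimation in the spherical Cauchy model removes the first harmonic from the null limit of a different statistic.

4.2. *The rotation group $SO(3)$.* This manifold is homogeneous, so (R3) imposes no restriction. The weighted Giné statistic of [7] has no vanishing coefficient ([10], as quoted in [7]), and Theorem 3(i) shows that the corresponding test is consistent against all alternatives. For the weighted Rayleigh statistic, only $a_1$ is nonzero and $E_1$ is spanned by the entries of the rotation matrix $\mathbf X$. By Theorem 3(ii), that test is consistent against $\nu$ exactly when $E_\nu[\mathbf X/f(\mathbf X;\theta_\nu)]\ne0$. Since $\mathcal N$ is infinite-dimensional, Theorem 3(iii) shows that every regular model has alternatives for which this condition fails.
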